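\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\mathbf{a}}
\newcommand{\pb}{\mathbf{b}}

\begin{document}
\title{Joins, palindromes and Bruhat paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dyer conjectured that the inversions of a join in the weak order are the reflections reached by Bruhat paths labeled by inversions of the elements being joined.
We prove this for every join that exists in the weak order of an arbitrary Coxeter group.
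The paths we construct are palindromic, and the proof uses no computer calculation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The weak order on a Coxeter group $W$ compares elements by containment of their inversion sets.
Two elements $u$ and $w$ with a common upper bound have a join $u\vee w$, whose inversion set is usually larger than the union of the inversion sets of $u$ and~$w$.
Dyer~\cite{Dyer} showed that the missing inversions are obtained by repeatedly filling in cones spanned by two roots.
He also conjectured a description with no iteration, in terms of the Bruhat graph \cite[Section~2.8]{Dyer}:
A reflection $t$ should be an inversion of $u\vee w$ exactly when one can walk from the identity to $t$, increasing the length at every step, and multiplying at every step by an inversion of $u$ or of~$w$.

This paper proves that description for all Coxeter groups, finite or infinite, with no restriction on the labels of the diagram (Theorem~\ref{main}).
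The paths we produce read the same forwards and backwards.
They depend only on the join $z=u\vee w$, because their labels are taken from a set of \emph{indecomposable} inversions of $z$, each of which must already be an inversion of $u$ or of~$w$.
Dyer stated his conjecture more generally, for arbitrary biclosed sets of roots.
We treat the weak order on $W$ itself, and make no claim about infinite biclosed sets or about pairs with no upper bound in~$W$.

It is easy to write an inversion of $z$ as a palindromic product of indecomposable inversions, by nesting dihedral expressions one inside another.
The difficulty is that the length need not increase along such a product.
It can fail to do so as soon as the label $5$ occurs (Example~\ref{H3 pal}).
We control the length by asking for more: each step of the path must be an inversion of $z$ whether it is read as a multiplication on the left or on the right.
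With this stronger inductive hypothesis, every obstruction to nesting two palindromes lies in a subspace of dimension three.
We list the obstructions, and show that each of them points to a better decomposition of the root we are trying to reach.

Recently, the conjecture has been studied by several authors.
Biagioli and Perrone~\cite{BP} proved it for symmetric and dihedral groups.
Dermenjian~\cite{Derm} proved, for all $W$, that \emph{iterating} Dyer's construction yields the inversion set of the join, and gave a second proof in type~A.
The closest earlier work is that of Lim~\cite{Lim}, who proved the conjecture for finite Coxeter groups case by case.
The idea of using palindromic paths comes from his treatment of the simply-laced finite types, and he proposed a palindromic form of the conjecture as a route to a uniform proof for finite groups \cite[Conjecture~4.3]{Lim}.
Our argument gives the palindromic form for all Coxeter groups at once.
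The only classifications it uses are in rank three: the finite reflection groups, and Knapp's list of the hyperbolic triangles which generate discrete groups.

For the symmetric group, the theorem says the following.
Start from the identity permutation.
A move exchanges two values $a<b$, not necessarily adjacent, provided that $a$ currently stands to the left of $b$, and that $b$ stands to the left of $a$ in $u$ or in~$w$.
Then the transposition $(i\,\,j)$ can be reached by such moves if and only if $i$ and $j$ are out of order in $u\vee w$.

\section{Coxeter groups}
\label{cox sec}
In this section we fix notation and collect the facts about roots that are needed later.
General references are~\cite{BB,Humphreys}.

\subsection*{Roots and inversion sets}
Let $W$ be a Coxeter group with simple generators $S$ and length function~$l$.
We take $S$ to be finite, which costs nothing (see Remark~\ref{inf rank}).
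Let $V$ be the real vector space with basis $\{\alpha_s:s\in S\}$ and symmetric bilinear form $(\alpha_s,\alpha_t)=-2\cos(\pi/m(s,t))$, read as $-2$ when $m(s,t)=\infty$.
Write $\Phi$ for the set of roots and $\Phi^+$ for the set of positive roots.
Each root $\beta$ has $(\beta,\beta)=2$, and the corresponding reflection is
\[s_\beta v=v-(v,\beta)\beta.\]
The \emph{height} $\hgt(v)$ is the sum of the coordinates of $v$ in the basis of simple roots.
For $A\subseteq V$, the set of nonnegative linear combinations of $A$ is written $\cone(A)$.
Throughout, $\ph=2\cos(\pi/5)$ and $\psi=2\cos(2\pi/5)$, so that
\[\ph^2=\ph+1,\qquad \psi=\ph-1=1/\ph,\qquad \psi^2=1-\psi.\]

For $\beta\in\Phi^+$ we have $l(ws_\beta)>l(w)$ if and only if $w\beta\in\Phi^+$.
The \emph{inversion set} of $w$ is
\[N(w)=\{\beta\in\Phi^+:w^{-1}\beta\notin\Phi^+\}=\{\beta\in\Phi^+:l(s_\beta w)<l(w)\}.\]
The (right) \emph{weak order} sets $u\le w$ when $N(u)\subseteq N(w)$.
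Every subset $X$ of $W$ with an upper bound is finite and has a join $\bigvee X$.

\begin{lemma}
\label{discrete}
Let $U\subseteq V$ be a subspace spanned by roots.
The reflections in the roots of $\Phi\cap U$ generate a discrete subgroup of $GL(U)$.
If the form is positive definite on $U$, then $\Phi\cap U$ is finite.
\end{lemma}
\begin{proof}
The group $W$ is discrete in $GL(V)$ \cite[Section~6.2]{Humphreys}.
A bounded set of roots gives a relatively compact set of reflections, so it is finite.
This proves the second assertion.
The first follows because an element of the group in question is determined by where it sends a basis of $U$ consisting of roots, and the images are again roots.
\end{proof}

\begin{lemma}
\label{convex}
Let $N=N(z)$ for some $z\in W$.
\begin{enumerate}
\item[(i)] Every root in $\cone(N)$ belongs to $N$.
\item[(ii)] If $\alpha,\beta\in N$ and $(\alpha,\beta)\le0$, then $s_\alpha\beta\in N$.
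\item[(iii)] Every nonzero $v\in\cone(N)$ has $(v,v)>0$.
In particular, $(\alpha,\beta)>-2$ for all $\alpha,\beta\in N$.
\end{enumerate}
\end{lemma}
\begin{proof}
A root $\beta$ is in $N$ if and only if $\hgt(\beta)>0$ and $\hgt(z^{-1}\beta)<0$.
This gives~(i), and (ii) is a special case of~(i).
For (iii), write $v=\sum_{\beta\in N}\lambda_\beta\beta$ with all $\lambda_\beta\ge0$ and with $\sum\lambda_\beta$ as small as possible.
Suppose that $\lambda_\alpha,\lambda_\beta>0$ and $(\alpha,\beta)=-c<0$.
For small $t>0$, part (ii) lets us replace $t\beta+tc\alpha$ by $t\,s_\alpha\beta$, and this lowers the sum of the coefficients.
So the roots which occur have pairwise nonnegative products, and $(v,v)\ge2\sum\lambda_\beta^2>0$.
The last assertion is the case $v=\alpha+\beta$.
\end{proof}

\subsection*{Canonical pairs}
Let $3\le m<\infty$.
Two positive roots $\alpha$ and $\beta$ form a \emph{canonical pair of order $m$} if $(\alpha,\beta)=-2\cos(\pi/m)$ and the plane they span contains exactly $2m$ roots.
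That plane is Euclidean, and its positive roots are
\begin{equation}
\label{fan}
r_0=\alpha,\quad r_1=s_\alpha\beta,\quad r_2=s_\alpha s_\beta\alpha,\quad\ldots,\quad r_{m-1}=\beta,
\end{equation}
where $r_i$ lies in $\cone\{\alpha,\beta\}$ and makes the angle $i\pi/m$ with~$\alpha$.
The roots $r_1,\ldots,r_{m-2}$ are \emph{interior} to the pair.
For $m\le5$ the interior roots are $s_\alpha\beta$ and $s_\beta\alpha$, together with $r_2=\ph(\alpha+\beta)$ when $m=5$.

We call a three-dimensional subspace $U$ \emph{spherical} if the form is positive definite on $U$ and $\Phi\cap U$ is an irreducible root system of rank three.
Its type is then $A_3$, $B_3$ or $H_3$.
The product of two nonproportional roots in $U$ belongs to
\begin{equation}
\label{values}
\{0,\pm1,\pm\sqrt2\}\ \text{ in types $A_3$ and $B_3$},\qquad\{0,\pm\psi,\pm1,\pm\ph\}\ \text{ in type $H_3$}.
\end{equation}

\begin{lemma}
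\label{pairs}
Let $\alpha$ and $\beta$ be positive roots.
\begin{enumerate}
\item[(i)] If $\alpha,\beta$ is a canonical pair of order $m$, and $w\in W$ sends both to positive roots, then $w\alpha,w\beta$ is a canonical pair of order~$m$.
\item[(ii)] If $\alpha$ and $\beta$ lie in a spherical subspace and $(\alpha,\beta)$ is $-1$, $-\sqrt2$ or $-\ph$, then they form a canonical pair of order $3$, $4$ or $5$ respectively.
\item[(iii)] If $(\alpha,\beta)=\psi$, then $\psi(\alpha+\beta)$ is a root.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear.
In (ii), with $m=3$, $4$ or $5$, the number of roots in the plane is a multiple of $2m$, and no plane in a spherical subspace contains more than $10$ roots.
In (iii), one computes $s_\alpha s_\beta\alpha=-\psi(\alpha+\beta)$.
\end{proof}

\subsection*{Bruhat paths}
Given a sequence $(\beta_1,\ldots,\beta_k)$ of positive roots, put $x_0=1$ and $x_j=s_{\beta_j}x_{j-1}$.
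We call the $\beta_j$ the \emph{labels} of the sequence and $x_k$ its \emph{endpoint}.
Its \emph{right roots} are
\[\delta_j=x_{j-1}^{-1}\beta_j=s_{\beta_1}\cdots s_{\beta_{j-1}}\beta_j,\]
so that $x_j=x_{j-1}s_{\delta_j}$.
The sequence is a \emph{Bruhat path} if $l(x_0)<l(x_1)<\cdots<l(x_k)$, or equivalently if all of its right roots are positive.
For $A\subseteq\Phi^+$, let $\Br(A)$ be the set of $\gamma\in\Phi^+$ such that $s_\gamma$ is the endpoint of a Bruhat path with labels in~$A$.
This is the \emph{Bruhat preclosure} of~\cite{Derm}.
Inverting each $x_j$ shows that $\Br(A)$ does not change if the labels are multiplied on the right instead of the left.

\section{Indecomposable inversions}
\label{ind sec}
In this section we identify the inversions of an element which appear in every expression of that element as a join.
From here on, $z$ is an element of $W$ and $N=N(z)$.
A root $\gamma\in N$ is \emph{decomposable} if it is interior to a canonical pair contained in $N$, and \emph{indecomposable} otherwise.

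\begin{proposition}
\label{generators}
If $z=\bigvee X$, then every indecomposable root of $N$ belongs to $N(x)$ for some $x\in X$.
\end{proposition}

\begin{example}
\label{H3 join}
Let $W=H_3$, with $m(s_1,s_2)=5$ and $m(s_2,s_3)=3$, and write $\alpha_i$ for the simple roots.
The inversions of $s_2s_1s_2$ are
\[\alpha_2,\qquad\mu=\alpha_1+\ph\alpha_2,\qquad\nu=\ph\alpha_1+\ph\alpha_2.\]
The join $z=s_2s_1s_2\vee s_3$ has $12$ inversions, namely the positive roots outside $N(s_1s_2s_3)$.
The indecomposable ones are $\alpha_2$, $\mu$, $\nu$ and~$\alpha_3$.
Note that $\mu=\psi(\alpha_2+\nu)$, so an indecomposable root need not span an extreme ray of $\cone(N)$.
\end{example}

The proposition is close to Dyer's description of joins in~\cite{Dyer}.
We prove it by the induction that Bj\"orner, Edelman and Ziegler use in \cite[Lemma~2.1]{BEZ}.

\begin{proof}[Proof of Proposition~\ref{generators}]
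Let $A'$ be the union of the sets $N(x)$ for $x\in X$ and the set of decomposable roots of $N$.
Let $L=\{v\le z:N(v)\subseteq A'\}$.
This is an order ideal containing $1$ and $X$.
It suffices to show that $L$ is closed under joins, since then $z\in L$.

First suppose that $vs$ and $vt$ are distinct elements of $L$ which cover $v$, where $s,t\in S$.
They have the upper bound $z$, so $m(s,t)$ is finite and their join is $v$ times the longest element of $\langle s,t\rangle$ (see \cite[Sections~3.1 and~3.2]{BB}).
If $m(s,t)=2$, the inversion set of the join is $N(vs)\cup N(vt)$.
Otherwise $v\alpha_s,v\alpha_t$ is a canonical pair in $N$ by Lemma~\ref{pairs}(i), and the additional inversions are interior to it.
In both cases $vs\vee vt\in L$.

We now show, by downward induction on $v\in[1,z]$, that $x\vee y\in L$ whenever $x,y\in L$ both lie weakly above~$v$.
This is clear if $x=v$ or $y=v$.
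Otherwise choose elements $x'\le x$ and $y'\le y$ covering $v$.
Then $h=x'\vee y'$ is in $L$ by the previous paragraph.
Induction at $x'$ gives $x\vee h\in L$, and induction at $y'$ gives $x\vee y=(x\vee h)\vee y\in L$.
\end{proof}

\section{Flanks}
\label{flank sec}
In this section we determine the configurations of rank three which arise when one palindrome is nested inside another.

Let $\sigma\in N$.
A root $\delta\in N$ is a \emph{flank} of $\sigma$ if the number $e=(\delta,\sigma)$ satisfies $0<e<2$ and the root
\[\bar\delta=-s_\sigma\delta=e\sigma-\delta\]
is also in~$N$.
We call $e$ the \emph{width} of the flank.
The root $\bar\delta$ is a flank of $\sigma$ of the same width, called the \emph{opposite} flank, and $(\delta,\bar\delta)=e^2-2$.

\begin{lemma}
\label{flank basic}
Let $\sigma\in N$.
\begin{enumerate}
\item[(i)] If $\delta$ is a flank of $\sigma$ of width at most $1$, then $s_\delta\sigma\in N$.
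\item[(ii)] If $\sigma$ is decomposable, then it has a flank $\delta$ with $s_\delta\sigma\in N$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), we have $s_\delta\sigma=(e^{-1}-e)\delta+e^{-1}\bar\delta\in\cone(N)$.
In (ii), write $\sigma=r_i$ as in \eqref{fan} for a canonical pair in $N$, ordering the pair so that $2i\le m-1$.
Then $r_0$ is a flank of $\sigma$ with opposite $r_{2i}$, and $s_{r_0}\sigma=r_{m-i}$.
\end{proof}

The purpose of the section is to prove the next proposition.

\begin{proposition}
\label{table}
Let $\alpha,\sigma$ be a canonical pair in $N$ and put $c=-(\alpha,\sigma)$.
Let $\delta$ and $\bar\delta$ be opposite flanks of $\sigma$ of width $e$, named so that
\[p=-(\bar\delta,\alpha)\ \ge\ q=-(\delta,\alpha).\]
Then $p+q=ce$, and one of the following holds.
\begin{enumerate}
\item[(a)] The span of $\alpha$, $\sigma$ and $\delta$ is spherical, and either $q=0$ or $(c,e,p,q)$ is a row of Table~\ref{tab}.
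\item[(b)] $c=1$, $q=0$ and $e\ge\sqrt3$.
\end{enumerate}
In particular, the pair has order at most $5$, and if $q=0$ and $c>1$ then $e\in\{\psi,1\}$.
\end{proposition}

\begin{table}[ht]
\[\begin{array}{c|cccc}
\text{row}&c&e&p&q\\\hline
1&\sqrt2&\sqrt2&1&1\\
2&\ph&\ph&\ph&1\\
3&\ph&1&1&\psi\\
4&1&\ph&1&\psi\\
5&1&1&\ph&-\psi\\
6&1&\psi&\ph&-1
\end{array}\]
\caption{The possibilities with $q\neq0$}
\label{tab}
\end{table}

The definition of a canonical pair is symmetric, so the proposition applies to the flanks of either member of the pair.

To handle infinite groups we use a theorem which goes back to Knapp~\cite{Knapp}.
For the formulation in terms of triangles, see \cite[Section~3]{Mostow} or~\cite{Felikson}.

\begin{theorem}
\label{knapp}
Suppose the reflections in the sides of a compact hyperbolic triangle generate a discrete group.
Then either every angle of the triangle has the form $\pi/k$ for an integer $k$, or the angles are, in some order, one of
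\begin{gather*}
\Bigl(\frac{2\pi}k,\frac\pi n,\frac\pi n\Bigr)\ \text{ with }\ \frac1k+\frac1n<\frac12,\qquad\qquad\Bigl(\frac\pi3,\frac{2\pi}7,\frac\pi7\Bigr),\\
\Bigl(\frac\pi2,\frac{2\pi}n,\frac\pi n\Bigr),\quad\Bigl(\frac{3\pi}n,\frac\pi3,\frac\pi n\Bigr),\quad\Bigl(\frac{4\pi}n,\frac\pi n,\frac\pi n\Bigr),\quad\Bigl(\frac{2\pi}n,\frac{2\pi}n,\frac{2\pi}n\Bigr)\ \text{ with }n\ge7,
\end{gather*}
where $k$ and $n$ are integers.
\end{theorem}

\begin{lemma}
\label{obtuse}
Let $\beta_1,\beta_2,\beta_3$ be linearly independent roots whose span $U$ is not positive definite.
Suppose the three numbers $(\beta_i,\beta_j)$ with $i<j$ have absolute value less than $2$, and that their product is positive.
Then two of the absolute values are equal and at least $\sqrt3$, and the third is at most~$1$.
\end{lemma}
\begin{proof}
Since $U$ contains a positive definite plane, either $U$ has signature $(2,1)$, or $U$ is positive semidefinite with radical spanned by one vector~$\omega$.
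In the first case the reflections $s_{\beta_i}$ act on the hyperbolic plane associated to~$U$.
In the second they act on the Euclidean plane $\{f\in U^*:f(\omega)=1\}$.
By Lemma~\ref{discrete} they generate a discrete group.

Any two of the three mirrors meet, because $|(\beta_i,\beta_j)|<2$.
The three have no common point, because the $\beta_i$ span $U$.
So they bound a compact triangle.
Changing the signs of some $\beta_i$ affects neither the hypotheses nor the conclusion, and thus we may assume that the $\beta_i$ are the inward normals.
The angles $\theta_{ij}$ of the triangle then satisfy $2\cos\theta_{ij}=-(\beta_i,\beta_j)$.
The product of the three cosines is negative, so the triangle has an obtuse angle.

The obtuse triangles in Theorem~\ref{knapp} have angles $(2\pi/3,\pi/n,\pi/n)$ with $n\ge7$, or $(4\pi/7,\pi/7,\pi/7)$.
In the Euclidean case, the crystallographic restriction forces the angles to be all multiples of $\pi/4$ or all multiples of $\pi/6$, so they are $(2\pi/3,\pi/6,\pi/6)$.
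The conclusion holds for each of these triangles.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{table}]
The equation $p+q=ce$ comes from $\delta+\bar\delta=e\sigma$.
It shows that $p>0$, and Lemma~\ref{convex}(iii) gives $p,q<2$.
If $\delta$ were in the plane of $\alpha$ and $\sigma$, then $\delta$ and $\bar\delta$ would both lie in $\cone\{\alpha,\sigma\}$.
Since their sum is a multiple of $\sigma$, both would equal $\sigma$, contradicting $e<2$.
So the span $U$ of $\alpha$, $\sigma$ and $\delta$ has dimension three.

Suppose $U$ is not positive definite.
Lemma~\ref{obtuse} applies to $\alpha$, $\sigma$ and $\bar\delta$, whose products are $-c$, $-p$ and~$e$.
If $c=e\ge\sqrt3$ and $p\le1$, then $q=ce-p\ge2$, which is impossible.
If $c=p\ge\sqrt3$ and $e\le1$, then $v=c\alpha+\sigma+\bar\delta$ has $(v,v)=4+2e-2c^2\le0$, contradicting Lemma~\ref{convex}(iii).
Therefore $p=e\ge\sqrt3$ and $c\le1$.
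A canonical pair has $c\ge1$, so $c=1$ and $q=0$.
This is~(b).

Now suppose $U$ is positive definite.
Then $\Phi\cap U$ is finite by Lemma~\ref{discrete}, and it is irreducible because $\sigma$ is orthogonal to neither $\alpha$ nor~$\delta$.
Thus $U$ is spherical.
We solve $p+q=ce$ with $p\ge q$ and $q\ne0$, among the values~\eqref{values}.
In types $A_3$ and $B_3$ the only solution is row~1.
In type $H_3$ we have $c\in\{1,\ph\}$ and $e\in\{\psi,1,\ph\}$, and the relevant sums are
\[\ph^2=\ph+1,\qquad\ph=1+\psi,\qquad1=\ph-\psi,\qquad\psi=\ph-1.\]
These give rows 2 through 6 and one further solution, $(c,e,p,q)=(\ph,\psi,\ph,-\psi)$.
For that solution $(\delta,\bar\delta)=-\ph$, so $v=\alpha+\delta+\ph\bar\delta$ has $(v,v)=4+2\psi-2\ph^2=0$.
This again contradicts Lemma~\ref{convex}(iii), and (a) holds.

Finally, if $c>1$ then we are in case (a), so $c\in\{\sqrt2,\ph\}$.
If also $q=0$, then $ce=p<2$ rules out $e=\sqrt2$ and $e=\ph$.
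\end{proof}

\section{Palindromes}
\label{pal sec}
In this section we construct a Bruhat path to each inversion of $z$, using only indecomposable labels.
A \emph{palindrome for $\gamma\in N$} is a sequence
\[(\beta_1,\ldots,\beta_k,\beta_{k+1},\beta_k,\ldots,\beta_1),\qquad k\ge0,\]
of indecomposable roots of $N$, whose middle right root $\delta_{k+1}$ is $\gamma$ and whose right roots $\delta_1,\ldots,\delta_k$ are flanks of~$\gamma$.

\begin{theorem}
\label{pal}
Every root in $N$ has a palindrome.
\end{theorem}

\begin{example}
\label{H3 pal}
In Example~\ref{H3 join}, consider $\gamma=\ph\alpha_1+\ph^2\alpha_2+\alpha_3$.
It is the sum of the canonical pair $\nu,\,\alpha_2+\alpha_3$ of order $3$, and $\alpha_2+\alpha_3$ is the sum of another such pair.
Nesting the two dihedral expressions gives the sequence $(\nu,\alpha_2,\alpha_3,\alpha_2,\nu)$, with endpoint $s_\gamma$.
This is not a Bruhat path, because its second right root is $s_\nu\alpha_2=-\alpha_1$.
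The failure is an instance of row~5 of Table~\ref{tab}.
The remedy is to pass to the root $\mu$ lying between $\alpha_2$ and~$\nu$.
We have $\gamma=\alpha_3+\ph\mu$, and $(\mu,\alpha_3,\mu)$ is a palindrome for~$\gamma$.
\end{example}

We need three lemmas.
The first describes the second half of a palindrome, and the other two build new palindromes from old ones.
Juxtaposition of sequences denotes concatenation.

\begin{lemma}
\label{second half}
A palindrome for $\gamma$ is a Bruhat path with endpoint $s_\gamma$.
Its right roots are $\delta_1,\ldots,\delta_k,\gamma,\bar\delta_k,\ldots,\bar\delta_1$, where $\bar\delta_j$ is the flank of $\gamma$ opposite to~$\delta_j$.
\end{lemma}
\begin{proof}
The endpoint is $x_k^{-1}s_{\beta_{k+1}}x_k=s_\gamma$.
For $j\le k$, removing the last $j$ labels gives $x_{2k+1-j}=x_js_\gamma$.
So the right root in position $2k+2-j$ is $s_\gamma x_j^{-1}\beta_j=-s_\gamma\delta_j=\bar\delta_j$.
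All of the right roots are in $N$, and in particular they are positive.
\end{proof}

\begin{lemma}
\label{nest}
Let $\alpha,\sigma$ be a canonical pair in $N$ with $c=-(\alpha,\sigma)$.
Let $\pa$ be a palindrome for $\alpha$ and let $\pb$ be a palindrome for~$\sigma$.
Suppose that
\begin{enumerate}
\item[(i)] every flank $\delta$ of $\sigma$ has $(\delta,\alpha)\le0$, and
\item[(ii)] every right root $\ep\ne\alpha$ of $\pa$ has $-c\,(\ep,\sigma)\ge(\ep,\alpha)$.
\end{enumerate}
Then $\pa\pb\pa$ is a palindrome for $\gamma=s_\alpha\sigma=\sigma+c\alpha$.
\end{lemma}
\begin{proof}
The middle right root of $\pa\pb\pa$ is $s_\alpha\sigma=\gamma$.
The earlier right roots are the right roots of $\pa$, followed by roots $s_\alpha\delta$ where $\delta$ is a flank of~$\sigma$.
We check that each is a flank of~$\gamma$, using Lemma~\ref{convex} throughout.

For $s_\alpha\delta$, we have $(s_\alpha\delta,\gamma)=(\delta,\sigma)$ and $-s_\gamma s_\alpha\delta=s_\alpha\bar\delta$.
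Both $s_\alpha\delta$ and $s_\alpha\bar\delta$ are in $N$ by~(i).
For $\alpha$, we have $(\alpha,\gamma)=c$ and $c\gamma-\alpha=c\sigma+(c^2-1)\alpha\in\cone(N)$.

Any other right root $\ep$ of $\pa$ is a flank of $\alpha$, say of width $e$, and the opposite flank $\bar\ep=e\alpha-\ep$ is also a right root of~$\pa$.
Put $y=-(\bar\ep,\sigma)$.
Then $y<2$, and $cy\ge e>0$ by~(ii).
Now $(\ep,\gamma)=(s_\alpha\ep,\sigma)=y$, and
\[y\gamma-\ep=y\sigma+(cy-e)\alpha+\bar\ep\in\cone(N).\qedhere\]
\end{proof}

\begin{lemma}
\label{middle}
Let $\rho,\sigma$ be a canonical pair of order $5$ in $N$, and let $\pb$ be a palindrome for~$\sigma$.
Suppose that $\rho$ is indecomposable and is orthogonal to no flank of~$\sigma$.
Then $(\rho)\,\pb\,(\rho)\,\pb\,(\rho)$ is a palindrome for $\gamma=\ph(\rho+\sigma)$.
\end{lemma}
\begin{proof}
Use the notation \eqref{fan} with $r_0=\rho$ and $r_4=\sigma$.
The middle right root is $s_\rho s_\sigma\rho=r_2=\gamma$.
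The earlier right roots are $r_0$, the root $s_\rho\sigma=r_1$, and roots $s_\rho\ep$ where $\ep$ is a flank of~$\sigma$.
The roots $r_0$ and $r_1$ are flanks of $\gamma$, with opposites $r_4$ and~$r_3$.

Let $\ep$ be a flank of $\sigma$ of width $e$, with opposite $\bar\ep$, and put $x=-(\ep,\rho)$ and $y=-(\bar\ep,\rho)$.
Neither is zero, so row~2 or row~3 of Table~\ref{tab} applies.
That is, either $e=\ph$ and $\{x,y\}=\{\ph,1\}$, or $e=1$ and $\{x,y\}=\{1,\psi\}$.
In both cases $\ph y\ge e\ge x$.
Now $s_\rho\ep=\ep+x\rho$ is in $N$, its product with $\gamma$ is $(s_\sigma\ep,\rho)=y$, and
\[y\gamma-s_\rho\ep=(\ph y-x)\rho+(\ph y-e)\sigma+\bar\ep\in\cone(N).\]
So $s_\rho\ep$ is a flank of~$\gamma$.
\end{proof}

It remains to choose, for each decomposable root, a canonical pair to which one of these constructions applies.

\begin{proof}[Proof of Theorem~\ref{pal}]
Let $\gamma\in N$.
Since $N$ is finite, we may assume that every root of $N$ of smaller height has a palindrome.
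If $\gamma$ is indecomposable then $(\gamma)$ is a palindrome for it.
Otherwise $\gamma$ falls under one of the four cases below, and we use the first which applies.
All canonical pairs mentioned are contained in $N$, and membership in $N$ is always checked with Lemma~\ref{convex}.
In Cases 2, 3 and 4, both members of the chosen pair have smaller height than $\gamma$, so they have palindromes.

\smallskip
\noindent\textbf{Case 1:} \emph{$\gamma$ is interior to a canonical pair of order $m\ge6$.}
By Proposition~\ref{table}, neither member of the pair has a flank.
So both are indecomposable, by Lemma~\ref{flank basic}(ii).
Order the pair $\alpha,\beta$ so that $\gamma=r_i$ in \eqref{fan} with $2i\le m-1$.
The alternating sequence $(\alpha,\beta,\alpha,\ldots,\alpha)$ with $2i+1$ terms has right roots $r_0,r_1,\ldots,r_{2i}$.
Since $i\pi/m<\pi/2$, it is a palindrome for~$\gamma$.

\smallskip
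\noindent\textbf{Case 2:} \emph{$\gamma=s_\alpha\sigma$ for a canonical pair $\alpha,\sigma$ of order $4$ or $5$.}
Choose such a pair with $\hgt(\alpha)$ as small as possible, and let $c=-(\alpha,\sigma)$, which is $\sqrt2$ or~$\ph$.
We verify the hypotheses of Lemma~\ref{nest}.
Hypothesis (i) holds because $q<0$ occurs in Proposition~\ref{table} only when $c=1$.

For (ii), let $\ep$ and $\bar\ep$ be opposite flanks of $\alpha$, of width~$e$.
Suppose one of them is orthogonal to $\sigma$, say $(\bar\ep,\sigma)=0$.
Then $e\le1$ by Proposition~\ref{table}, so $s_\ep\alpha\in N$ by Lemma~\ref{flank basic}(i).
Also $(\ep,\sigma)=-ce<0$, so $s_\ep\sigma\in N$ and $(\ep,\gamma)=0$.
By Lemma~\ref{pairs}(i), the roots $s_\ep\alpha$ and $s_\ep\sigma$ form a canonical pair of the same order, and
\[\gamma=s_\ep\gamma=s_\ep\sigma+c\,s_\ep\alpha.\]
This contradicts the choice of the pair, since $s_\ep\alpha=\alpha-e\ep$ has smaller height than~$\alpha$.
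So neither flank is orthogonal to $\sigma$, and one of rows 1, 2 and 3 of Table~\ref{tab} applies.
Each of those rows has $cp\ge cq\ge e$, which gives~(ii).

\smallskip
In the remaining cases we use the failure of Case~2 in the following form.
\begin{equation}
\label{star}
\parbox{0.85\textwidth}{There are no roots $\alpha',\sigma'\in N$, lying in a common spherical subspace, with $\gamma=\sigma'+c'\alpha'$ and $c'\in\{\sqrt2,\ph\}$.}
\end{equation}
Indeed, for such roots the equation $(\gamma,\gamma)=2$ gives $(\alpha',\sigma')=-c'$.
Thus $\gamma=s_{\alpha'}\sigma'$, and $\alpha',\sigma'$ is a canonical pair of order $4$ or $5$ by Lemma~\ref{pairs}(ii).
Each time we appeal to \eqref{star} or to Lemma~\ref{pairs}(ii), the spherical subspace is the one given by Proposition~\ref{table}(a).

\smallskip
\noindent\textbf{Case 3:} \emph{$\gamma=\ph(\rho+\sigma)$ for a canonical pair $\rho,\sigma$ of order $5$.}
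Choose such a pair with $\hgt(\rho)$ as small as possible.
We verify the hypotheses of Lemma~\ref{middle}.

We first claim that neither member of the pair is orthogonal to a flank of the other.
The argument does not use minimality, so by symmetry we may suppose that $\ep$ and $\bar\ep$ are opposite flanks of $\sigma$, of width $e$, with $(\bar\ep,\rho)=0$.
Then $(\ep,\rho)=-\ph e$, and $e$ is $1$ or $\psi$.
If $e=1$, then $\sigma=\ep+\bar\ep$ and
\[\gamma=\ph(\rho+\ep)+\ph\bar\ep=s_\rho s_\ep\rho+\ph\bar\ep.\]
If $e=\psi$, then $\sigma=\ph(\ep+\bar\ep)$, $(\ep,\rho)=-1$ and $(\ep,\bar\ep)=-\ph$, so
\[\gamma=\ep+\ph(\rho+\ep+\ph\bar\ep)=\ep+\ph\,s_{\bar\ep}s_\ep\rho.\]
Both contradict \eqref{star}, and the claim follows.

Now suppose that $\rho$ is decomposable.
By Lemma~\ref{flank basic}(ii), it has a flank $\ep$, of width $e$, such that $\eta=s_\ep\rho$ is in $N$.
Thus $\rho=\eta+e\ep$ and $(\ep,\eta)=-e$.
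By the claim, row~2 or row~3 of Table~\ref{tab} applies.
In row~3 we have $e=1$, so Lemma~\ref{flank basic}(i) lets us exchange $\ep$ and $\bar\ep$ if necessary to get $(\ep,\sigma)=-1$.
Therefore either $(\ep,\sigma)=-e$, or else $e=\ph$ and $(\ep,\sigma)=-1$.

If $(\ep,\sigma)=-e$, then $s_\ep$ fixes $\gamma$.
So $\gamma=\ph(\eta+s_\ep\sigma)$, where $\eta,s_\ep\sigma$ is a canonical pair of order $5$ and $\hgt(\eta)<\hgt(\rho)$.
This contradicts the choice of the pair.
If $e=\ph$ and $(\ep,\sigma)=-1$, then
\[\gamma=(\ep+\ph\eta)+\ph(\sigma+\ep)=s_\eta\ep+\ph\,s_\ep\sigma,\]
which contradicts~\eqref{star}.
So $\rho$ is indecomposable, and Lemma~\ref{middle} applies.

\smallskip
\noindent\textbf{Case 4:} \emph{$\gamma=\alpha+\sigma$ for a canonical pair $\alpha,\sigma$ of order $3$.}
Choose such a pair with $\hgt(\alpha)$ as small as possible.

We first claim that neither member of the pair has positive product with a flank of the other.
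Again minimality is not used, so suppose that $\delta$ is a flank of $\sigma$ with $(\delta,\alpha)>0$.
Then row~5 or row~6 of Table~\ref{tab} applies.
In row~5 we have $\sigma=\delta+\bar\delta$ and $(\delta,\alpha)=\psi$.
So $\mu=\psi(\alpha+\delta)$ is a root of $N$ by Lemma~\ref{pairs}(iii), and $\gamma=\bar\delta+\ph\mu$.
In row~6 we have $\sigma=\ph(\delta+\bar\delta)$ and $(\bar\delta,\alpha)=-\ph$, so $\gamma=s_{\bar\delta}\alpha+\ph\delta$.
Both contradict \eqref{star}, and the claim follows.

Now suppose that $\alpha$ is decomposable.
By Lemma~\ref{flank basic}(ii), it has a flank $\ep$, of width $e$, such that $\eta=s_\ep\alpha$ is in $N$.
Thus
\[\gamma=\sigma+\eta+e\ep,\qquad(\ep,\eta)=-e.\]
The numbers $(\ep,\sigma)$ and $(\bar\ep,\sigma)$ have sum $-e$, and by the claim neither is positive.
We rule out each possibility.

Suppose $(\bar\ep,\sigma)=0$.
Then $s_\ep$ fixes $\gamma$, so $\gamma=\eta+s_\ep\sigma$.
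This is the sum of a canonical pair of order $3$ with $\hgt(\eta)<\hgt(\alpha)$, contradicting the choice of the pair.

Suppose $(\ep,\sigma)=0$.
If $e\le1$, Lemma~\ref{flank basic}(i) lets us exchange $\ep$ and $\bar\ep$, and we are back in the previous paragraph.
If $e$ is $\sqrt2$ or $\ph$, then $s_\ep\gamma=\sigma+\eta$ is in $N$, and $\gamma=s_\ep\gamma+e\ep$ contradicts~\eqref{star}.
By Proposition~\ref{table}, the only other possibility is $e\ge\sqrt3$.
Since $(\eta,\sigma)=-1$, the vector $v=\sigma+2\eta+e\ep$ then has $(v,v)=6-2e^2\le0$, contradicting Lemma~\ref{convex}(iii).

Suppose both numbers are negative.
Then row~4 applies, so $e=\ph$ and $(\ep,\sigma)$ is $-\psi$ or $-1$.
If $(\ep,\sigma)=-\psi$, then $(\ep,\gamma)=1$ and $s_\ep\gamma=\sigma+\eta+\psi\ep$ is in $N$.
By Lemma~\ref{pairs}(ii), the roots $\ep$ and $s_\ep\gamma$ form a canonical pair of order $3$ with sum $\gamma$.
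Since $\hgt(\ep)<\hgt(\alpha)$, this contradicts the choice of the pair.
If $(\ep,\sigma)=-1$, then $(\eta,\sigma)=\psi$, so $\mu=\psi(\sigma+\eta)$ is a root of $N$ by Lemma~\ref{pairs}(iii).
We have $(\mu,\ep)=-\ph$ and $\gamma=\ph(\mu+\ep)$.
By Lemma~\ref{pairs}(ii), this puts $\gamma$ in Case~3, a contradiction.

Therefore $\alpha$ is indecomposable, and we apply Lemma~\ref{nest} with $\pa=(\alpha)$.
Hypothesis (i) is part of the claim, and hypothesis (ii) is vacuous.
\end{proof}

\section{Joins and Bruhat paths}
\label{join sec}
In this section we deduce Dyer's formula and record a consequence of the construction.

\begin{theorem}
\label{main}
Let $W$ be a Coxeter group and let $X\subseteq W$ have an upper bound in the weak order.
Then
\[N\Bigl(\bigvee X\Bigr)=\Br\Bigl(\,\bigcup_{x\in X}N(x)\Bigr).\]
Moreover, for each $\gamma$ in this set, $s_\gamma$ is the endpoint of a Bruhat path whose sequence of labels is palindromic and lies in $\bigcup_{x\in X}N(x)$.
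In particular, $N(u\vee w)=\Br(N(u)\cup N(w))$ whenever $u\vee w$ exists.
\end{theorem}
\begin{proof}
Let $z=\bigvee X$ and $A=\bigcup_{x\in X}N(x)$.
Each $\gamma\in N(z)$ has a palindrome by Theorem~\ref{pal}.
This is a Bruhat path with endpoint $s_\gamma$ by Lemma~\ref{second half}, and its labels are in $A$ by Proposition~\ref{generators}.

The reverse inclusion is known~\cite{Derm}, and we include the short argument.
Take a Bruhat path with labels $\beta_j\in A\subseteq N(z)$, right roots $\delta_j$ and endpoint $s_\gamma$, where $\gamma\in\Phi^+$.
The element $z^{-1}x_{j-1}$ sends the positive root $\delta_j$ to the negative root $z^{-1}\beta_j$.
Since $z^{-1}x_j=z^{-1}x_{j-1}s_{\delta_j}$, we get $l(z^{-1}x_j)<l(z^{-1}x_{j-1})$ for every~$j$.
Therefore $l(z^{-1}s_\gamma)<l(z^{-1})$, which says that $\gamma\in N(z)$.
\end{proof}

\begin{remark}
\label{inf rank}
The theorem also holds when $S$ is infinite.
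In that case $z$, the elements of $X$ and all of their inversions belong to a standard parabolic subgroup of finite rank.
Every Bruhat path with labels in $A$ stays in that subgroup.
\end{remark}

The right roots of a palindrome are not merely positive but lie in $N(z)$.
As a result, the same sequence of labels increases length from starting points other than the identity.

\begin{cor}
\label{base}
Let $(\beta_1,\ldots,\beta_n)$ be a palindrome for $\gamma\in N(z)$, and let $y\in W$ have $N(y)\cap N(z)=\varnothing$.
Then the length increases at each step of
\[y,\quad s_{\beta_1}y,\quad s_{\beta_2}s_{\beta_1}y,\quad\ldots,\quad s_{\beta_n}\cdots s_{\beta_1}y=s_\gamma y.\]
\end{cor}
\begin{proof}
By Lemma~\ref{second half}, each right root $\delta_j$ is in $N(z)$, so it is a positive root outside $N(y)$.
Thus $(x_{j-1}y)^{-1}\beta_j=y^{-1}\delta_j$ is positive.
\end{proof}

\end{document}
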